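\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SB}{SB}
\newcommand{\mz}{\mathbb Z}
\newcommand{\un}{\mathbf 1}
\newcommand{\bV}{\mathbf V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\title{Higher Tate traces of Morava motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of motives by higher Tate traces from Chow groups to the Morava K-theories $K(n)$. At an odd prime, it holds at every height, for the projective homogeneous varieties of all semi-simple groups. At the prime $2$, it holds at every height for a class of groups containing those of inner type $A$ and the special orthogonal groups of quadratic forms. For Chow motives of projective homogeneous varieties, we remove the $p$-inner hypothesis at every prime, without refining the invariant. The proofs use a finite group scheme which acts on the Tate trace.
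\end{abstract}

\maketitle

\section{Introduction}

The Tate trace of a motive is its largest direct summand which is a sum of Tate motives. Its higher Tate trace is the family of its Tate traces over all extensions of the base field. For a quadric, this family records the Witt indexes, and it determines the Chow motive by Vishik's criterion \cite{V04}. De Clercq and Qu\'eguiner-Mathieu \cite[Thm.~4.3]{DQ} proved that it classifies sums of shifts of upper Chow motives modulo $p$. In particular, it classifies the motives of projective homogeneous varieties under $p$-inner groups. For other groups, they found with Karpenko non-isomorphic direct summands with the same higher Tate trace. They then treated the $p'$-inner $p$-consistent groups by means of a finer invariant, the Artin--Tate trace \cite{DKQ}. A triangulated counterpart of \cite{DQ} is developed in \cite{DT}.

Chow theory modulo $p$ is the last term $K(\infty)$ of the sequence of algebraic Morava K-theories $K(n)$, whose first term is $K_0/p$. The $K(1)$-motives of projective homogeneous varieties are described by Tits algebras \cite{Panin}. The higher ones were related to cohomological invariants by Sechin and Semenov \cite{SS}. For quadrics they were studied by Lavrenov and Sechin, who obtained an analogue of Vishik's criterion \cite[\S4]{LS}. The argument of \cite{DQ} does not apply at finite height. Tate shifts are periodic, so a motive has no lowest Tate summand, and a variety without zero-cycles of degree prime to $p$ may have a non-zero Tate trace. We show that the classification survives.

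\begin{thm}\label{intro.thm}
Let $1\leq n\leq\infty$, and let $F$ be a field, of characteristic $0$ if $n<\infty$. Let $X$ and $X'$ be projective homogeneous varieties under two semi-simple groups over $F$. If $p=2$ and $2\leq n<\infty$, assume that both groups are admissible. Then the $K(n)$-motives of $X$ and $X'$ are isomorphic if and only if their Tate traces are isomorphic over every field extension of $F$.
\end{thm}

For $p=2$ and $2\leq n<\infty$, we call a group \emph{admissible} if every simple factor $R_{F_1/F}(H)$ of its adjoint group, with $H$ absolutely simple, satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $H$ has fewer than $2^n$ roots;
\item[(b)] $H$ is of inner type $A$, or of type $G_2$, $F_4$ or ${}^1\!E_6$;
\item[(c)] $F_1=F$, and $H$ is isogenous to $\mathrm{SO}(q)$ for a quadratic form $q$.
\end{enumerate}
For all other pairs $(p,n)$, every group is called admissible. We do not know whether the restriction at the prime $2$ is necessary.

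Theorem \ref{intro.thm} has the following complements.
\begin{enumerate}
\item For $n=\infty$, it says that the Chow motives modulo $p$ of \emph{all} projective homogeneous varieties are classified by ordinary Tate traces. So the counterexamples of \cite{DKQ} only concern proper summands.
\item For admissible groups, arbitrary direct summands are classified by Tate traces of tensor products (Theorem \ref{main.thm}). Ordinary traces suffice in a range which contains the $p$-inner Chow case (Corollary \ref{summands.cor}).
\item For all groups, primes and heights, direct summands are classified by their Tate traces equipped with the action of a finite group scheme (Theorem \ref{equiv.thm}).
\end{enumerate}

This group scheme is constructed in \S\ref{group.sec}. For Borel varieties of inner type, its action is essentially the coaction of Petrov and Semenov \cite{PS}. The view of the Tate trace as a tensor functor comes from Bachmann \cite{Bach} and Vishik \cite{V24}. Related quotients of Chow rings of orthogonal Grassmannians are used in \cite{LSZ}. We replace Karpenko's upper motives \cite{Kar} by an imitation of Green's vertices and of Brou\'e's treatment of $p$-permutation modules \cite{Broue}. In \S\ref{simple.sec} we study the group scheme for simple groups. In \S\ref{main.sec} we make it linearly reductive by a field extension which keeps two given motives distinct. For quadratic forms, this step is a variant of Hoffmann's generic construction of Pfister neighbours \cite{Hof}; see also \cite{LSZ}.

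\subsection{Notation}
Varieties are smooth and projective, and may be disconnected. A variety is \emph{pointless} if it has no rational point. Projective homogeneous varieties are varieties of parabolic subgroups. We put $k=\mz/p\mz$.

For $n<\infty$, let $\Phi$ be the reduction modulo $p$ of the formal group law with logarithm $\sum_ip^{-i}t^{p^{ni}}$. Its $p$-series is $t^{p^n}$. We put $A=\Omega\otimes_{\mathbb L}k$, where $\Omega$ is algebraic cobordism \cite{LM} and $\mathbb L\to k$ classifies $\Phi$. This theory is graded by $\mz/m\mz$, with $m=p^n-1$. It is $K(n)$ with $v_n=1$, and it has the same motives as $K(n)$. For $n=\infty$, we put $A=\mathrm{CH}/p$.

Motives are contravariant. We write $\un$ for the unit, $M\{i\}$ for the shifts and $M^\vee$ for the dual. We put $A(M)=\bigoplus_i\Hom(\un\{i\},M)$, so that $A(M(X))=A(X)$. The push-forward to the base field is $\deg\colon A(X)\to k$.

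\section{Preliminary results}

Let $G$ be an adjoint semi-simple group over $F$. Fix a finite Galois extension $E/F$ such that $G_E$ is of inner type. A \emph{quasi-homogeneous variety} is a projective $G_{F'}$-homogeneous variety over an intermediate field $F'$ of $E/F$, viewed over $F$. The scheme $\Spec F'$ is an example. A \emph{flag variety} is a finite disjoint union of connected components of products of quasi-homogeneous varieties. Thus a connected flag variety is a product of projective homogeneous varieties over some $F'$.

We fix a finite disjoint union $\bV$ of quasi-homogeneous varieties in which each of them occurs. Over an extension $L/F$, we use the data $G_L$, $EL/L$ and $\bV_L$. A pointless connected flag variety maps to a pointless component of $\bV$. We write $\nu(L)$ for the number of components of $\bV_L$ which have a rational point. This bounded function increases with $L$. It only depends on the subgroup $\Gal(EL/L)$ of $\Gal(E/F)$ and on the Tits index of $G_L$.

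A variety $X$ is geometrically split if its motive is a sum of Tate motives over $F_{sep}$. In this case, let $\bar A(X)$ be the image of $A(X)$ in $A(X_{F_{sep}})$. \emph{Reduced motives} are built from geometrically split varieties, with $\bar A$ in place of $A$. Let $\cC_F$ be the category of reduced motives which are isomorphic to summands of sums of shifts of motives of flag varieties. It is a rigid tensor category with finite groups of morphisms, so it has the Krull--Schmidt property.

\begin{lem}\label{reduced.lem}
Let $M$ and $N$ be finite sums of shifts of summands of motives of projective homogeneous varieties. If their reduced motives are isomorphic, then $M\simeq N$.
\end{lem}

\begin{proof}
For $X$ projective homogeneous, an endomorphism of $M(X)$ which vanishes over a field extension is nilpotent, by \cite{CGM} for $n=\infty$ and by \cite{GV} for $n<\infty$. So idempotents lift, and $M$ and $N$ are sums of shifts of such summands with indecomposable reductions. These reductions are matched by isomorphisms. Lifts of two mutually inverse isomorphisms have unipotent composites, hence are isomorphisms.
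\end{proof}

The multiplicity of $\un\{i\}$ in $M$ is the rank of the pairing $A^i(M)\times A^{-i}(M^\vee)\to k$. We therefore identify the Tate trace $\Tr(M)$ with the graded vector space obtained by dividing $\bar A(M)$ by the kernel of this pairing. It only depends on the reduced motive.

\emph{From now on, motives are reduced.} If $n=\infty$, we also read the grading modulo an integer $m>\dim G$ prime to $p$. This is harmless. Two given motives have no reduced morphisms of large positive or negative degree, so for large $m$ an isomorphism modulo $m$ is an isomorphism.

The next lemma is a simple form of the spreading-out principle of \cite{VZ} and \cite[\S3]{LS}.

\begin{lem}\label{spread.lem}
Let $M$, $N$ be motives and let $Y$ be a connected geometrically split variety.
\begin{enumerate}
\item The generic value map $\bar A(M\otimes M(Y))\to\bar A(M_{F(Y)})$ is onto. The value of a class at $y\in Y(L)$ agrees with its generic value over the function field of the component of $Y_L$ through $y$.
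\item An element of the ring $\bar A(M^\vee\otimes M\otimes M(Y))$ whose generic value is the identity is invertible.
\item If $M_{F(Y)}\simeq N_{F(Y)}$, there is an $M(Y)$-linear isomorphism $M\otimes M(Y)\simeq N\otimes M(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Surjectivity follows from the localization sequence. Over $F_{sep}$, a class on $M\otimes M(Y)$ is a vector with entries in $A(Y_{F_{sep}})$. On each component, this ring is the sum of $k$ and of a nilpotent ideal, and every point induces the projection to $k$. This gives the rest of (1), and (2). For (3), lift an isomorphism and its inverse by (1), and apply (2).
\end{proof}

In particular, a purely transcendental extension does not change the groups $\bar A(M)$. It does not change $\nu$ either. A projective homogeneous variety with a rational point is rational. So if a connected flag variety $Z$ has an $L$-point, then $F(Z)$ embeds in a purely transcendental extension of $L$, and
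\begin{equation}\label{nu.eq}
\nu(F(Z))\leq\nu(L).
\end{equation}

\begin{defi}
Let $Y$ be geometrically split. A motive $P$ is \emph{$Y$-projective} if $\mathrm{id}_P$ lies in the image of the push-forward $\bar A(P^\vee\otimes P\otimes M(Y))\to\bar A(P^\vee\otimes P)$. The variety $Y$ is \emph{$A$-isotropic} if $\un$ is $Y$-projective, that is, if $\deg$ is non-zero on $A(Y)$. Otherwise it is \emph{$A$-anisotropic}.
\end{defi}

This is modelled on Higman's criterion. The $Y$-projective motives are stable under sums, summands, shifts and tensor products with arbitrary motives. They include $M(Y')$ whenever $Y'$ maps to $Y$, as one sees from the class of $Y'\to Y'\times Y'\times Y$. A $Y$-projective motive $P$ is a summand of $P\otimes M(Y)$. The image of the push-forward is an ideal, so an indecomposable $Y$-projective motive is projective for one component of $Y$. Finally, $A$-isotropy is stable under products and insensitive to extensions of degree prime to $p$.

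\begin{lem}\label{trans.lem}
Let $V$ and $Z$ be geometrically split, with $Z$ connected. Let $Y$ be a union of components of $V\times Z$, with generic fibre $Y_\eta$ over $Z$. If $P$ is $Z$-projective and $P_{F(Z)}$ is $Y_\eta$-projective, then $P$ is $Y$-projective. In particular, if $Z$ is $A$-isotropic and $V$ has an $F(Z)$-point, then $V$ is $A$-isotropic.
\end{lem}

\begin{proof}
The image of the push-forward along $Y\to Z$ is an ideal of $\bar A(P^\vee\otimes P\otimes M(Z))$. It contains a unit by Lemma \ref{spread.lem}, so this push-forward is onto. For the last assertion, take $P=\un$ and $Y=V\times Z$.
\end{proof}

\begin{prop}[\cite{CGM}, \cite{Bros}]\label{BB.prop}
Let $S$ be a maximal split torus of $G$ and let $X$ be a flag variety. Then $M(X)$ is a sum of shifts of the motives of the components of $X^S$, each taken once. Each component is either a rational point, or a geometrically split variety which maps to a pointless component of $\bV$.
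\end{prop}

\begin{proof}
For integral Chow motives, this is the Bia{\l}ynicki-Birula decomposition for a general cocharacter of $S$. It passes to $\Omega$, hence to $A$, by \cite[Cor.~2.8]{VY}. By \cite[Thm.~7.4]{Bros}, the components are products of projective homogeneous varieties under the centralizer $Z_G(S)$, over subfields of $E$. A component which is not geometrically connected maps to $\Spec F'$ for some $F'\neq F$. A geometrically connected component of positive dimension maps to a variety of proper parabolic subgroups of $Z_G(S)$. These correspond to parabolic subgroups of $G$ strictly contained in a minimal $F$-parabolic subgroup, and the variety of parabolic subgroups of that type is pointless.
\end{proof}

\section{Tate trace and finite group schemes}\label{group.sec}

For an extension $K/F$ and $M\in\cC_F$, we put $\omega_K(M)=\Tr(M_K)$.

\begin{defi}
The field $K$ is \emph{saturated} if every $A$-isotropic flag variety of $G_K$ has a rational point. A connected flag variety $Z$ is \emph{generic} for $K$ if $Z(K)\neq\emptyset$ and $\nu(F(Z))=\nu(K)$.
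\end{defi}

Saturation means that the union $\bV^0_K$ of the pointless components of $\bV_K$ is $A$-anisotropic. A generic variety always exists: take the variety, over $E\cap K$, of the parabolic subgroups having the type of a minimal parabolic subgroup of $G_K$.

\begin{lem}\label{sat.lem}
Let $K$ be saturated.
\begin{enumerate}
\item The functor $\omega_K$ is symmetric monoidal. For a flag variety $X$, the dimension of $\omega_K(X)$ is the number of $K$-points of $X$ fixed by a maximal split torus of $G_K$.
\item If $F\subset L\subset K$ and $\nu(L)=\nu(K)$, then $\omega_L=\omega_K$.
\item The group $\Gal(EK/K)$ is a $p$-group.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{BB.prop} and the Krull--Schmidt property, every object of $\cC_K$ is a sum of Tate motives and of a $\bV^0_K$-projective motive. The latter motives form a tensor ideal and have no Tate summand. This gives (1). In (2) we have $(\bV^0_L)_K=\bV^0_K$, so the same decomposition over $L$ computes both functors. For (3), the spectrum of the fixed field of a Sylow $p$-subgroup is $A$-isotropic, hence has a rational point.
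\end{proof}

Fix a saturated field $K$ and write $\omega=\omega_K$. A class in $\omega(M)$ is \emph{rational} if it comes from $\bar A(M)$. For a variety $Y$ with $M(Y)\in\cC_F$, the space $\omega(Y)$ is a finite commutative $k$-algebra. A point $y\in Y(K)$ defines a $k$-point of $\Spec\omega(Y)$, also denoted by $y$. If moreover $Y$ is geometrically connected, then $\omega(Y)$ is local.

\begin{defi}
Let $\cG=\cG(K/F)$ be the affine group scheme over $k$ of tensor automorphisms of $\omega$. Its points over a $k$-algebra $\Lambda$ are the families of automorphisms of the modules $\omega(M)\otimes\Lambda$, for $M\in\cC_F$, which commute with the morphisms of all degrees and with tensor products.
\end{defi}

The group $\cG$ fixes the rational classes and acts on each $\omega(Y)$ by algebra automorphisms. The grading gives an action of $\mu_m$ on $\cG$, and $\omega(M)$ is a graded $\cG$-module, that is, a $\cG\rtimes\mu_m$-module. Isomorphisms of modules are understood to be graded. For $F\subset L\subset K$, every object of $\cC_L$ is a summand of one defined over $F$. So $\cG(K/L)$ is the subgroup of $\cG$ fixing the $L$-rational classes. Neither $\omega$ nor $\cG$ changes if $K$ is replaced by a purely transcendental extension.

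We regard $\xi\in\omega(M)\otimes\omega(Y)$ as a function on $\Spec\omega(Y)$ with values in $\omega(M)$. If $\xi$ is rational, it is invariant, which means that
\begin{equation}\label{equiv.eq}
\xi(gy)=g\,\xi(y).
\end{equation}

\begin{lem}\label{stab.lem}
Let $Y$ be connected, with $M(Y)\in\cC_F$. Let $\cH\subset\cG$ be the stabilizer of a point $y\in Y(K)$. If $M_{F(Y)}\simeq N_{F(Y)}$, then $\omega(M)\simeq\omega(N)$ as $\cH$-modules. If $y$ comes from an embedding $F(Y)\subset K$, then $\cH=\cG(K/F(Y))$.
\end{lem}

\begin{proof}
The value at $y$ of the isomorphism of Lemma \ref{spread.lem}(3) is $\cH$-invariant by \eqref{equiv.eq}. In the second situation, $y$ is defined over $F(Y)$, and the $F(Y)$-rational classes are the values $\xi(y)$ of the rational classes $\xi$.
\end{proof}

\begin{prop}\label{torsor.prop}
Let $Z$ be generic for $K$, let $z\in Z(K)$ and put $B=\omega(Z)$. Let $R\subset B$ be the local subalgebra of rational classes, and $\mathfrak m$ its maximal ideal.
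\begin{enumerate}
\item The orbit map of $z$ identifies $\cG$ with $\Spec(B/\mathfrak mB)$, and $\Spec B\to\Spec R$ is a $\cG$-torsor. In particular, $\cG$ is finite, of order dividing $\dim B$. It is infinitesimal if $Z$ is geometrically connected.
\item If $P\in\cC_F$ is $Z$-projective, then $\omega(P)$ is a projective $\cG$-module, and the map $\Hom(M,P)\to\Hom_\cG(\omega(M),\omega(P))$ is onto for all $M\in\cC_F$.
\item The variety $Z$ is $A$-isotropic if and only if $\cG$ is linearly reductive. In that case, $\Tr(M)\simeq\omega(M)^\cG$ for all $M\in\cC_F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Embed $F(Z)$ in a purely transcendental extension of $K$. By Lemmas \ref{sat.lem}(2) and \ref{spread.lem}(1), every element of $\omega(M)$ is of the form $\xi(z)$ with $\xi\in\omega(M)\otimes B$ rational. Lift in this way a basis of $\omega(M)$ to classes $\xi_i$, and the dual basis of $\omega(M^\vee)$ to classes $\eta_j$. The matrix $(\langle\xi_i,\eta_j\rangle)$ has entries in $R$ and is the identity modulo $\mathfrak m$, so it is invertible. Hence the $\xi_i$ form a $B$-basis of $\omega(M)\otimes B$, and an $R$-basis of its rational classes.

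By \eqref{equiv.eq}, an element of $\cG(\Lambda)$ which fixes a $\Lambda$-point $y$ of $\Spec B$ fixes the basis $\xi_i(y)$, for every $M$. So $\cG$ acts freely on $\Spec B$. The same formula shows that all matrix coefficients of $\cG$ are pulled back from $B$ by the orbit map of $z$. So this map is a closed immersion of $\cG$ in $\Spec\bar B$, where $\bar B=B/\mathfrak mB$.

A rational class $\xi$ with $\xi(z)=0$ has its coordinates in $\mathfrak m$. So the rule
\begin{equation}\label{coaction.eq}
\rho\colon\omega(M)\to\omega(M)\otimes\bar B,\qquad\xi(z)\mapsto\xi\bmod\mathfrak m
\end{equation}
is well defined. It commutes with morphisms and tensor products, hence is a point of $\cG(\bar B)$. For $M=M(Z)$, its matrix coefficients include the classes $(z\otimes1)(\xi)$ with $\xi\in B\otimes B$ rational. By symmetry in the two factors, these exhaust $\bar B$. Thus $k[\cG]$ surjects onto $\bar B$, and the closed immersion above is an isomorphism. By \eqref{equiv.eq}, the map $\rho$ is then the coaction.

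Since the action is free, $\Spec B\to\Spec B^\cG$ is a torsor \cite[III, \S2]{DG}. Nakayama's lemma gives
\[
\dim B^\cG\cdot\dim\bar B=\dim B\leq\dim R\cdot\dim\bar B.
\]
As $R\subset B^\cG$, we get $R=B^\cG$.

(2) The module $B$ is free over $R$, and $B\otimes_RB\simeq B\otimes k[\cG]$, with $\cG$ acting on the second factors. So $B$ is a projective $\cG$-module, and so is the summand $\omega(P)$ of $\omega(P)\otimes B$. For every $M$, the invariants of $\omega(M)\otimes B$ form the module $\bigoplus R\xi_i$, so they are rational. Hence all invariants are rational for any $Z$-projective motive. Apply this to $M^\vee\otimes P$.

(3) If $\cG$ is linearly reductive, the equivariant surjection $\deg\colon B\to k$ is non-zero on $B^\cG=R$. Conversely, if $Z$ is $A$-isotropic, then all motives are $Z$-projective. By (2), the trivial module is projective, so $\cG$ is linearly reductive, and all invariants are rational. The pairing between $\omega(M)^\cG$ and $\omega(M^\vee)^\cG$ is then perfect, which computes $\Tr(M)$.
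\end{proof}

\begin{rem}\label{funct.rem}
Consider two situations as above, with local algebras $B$ and $B'$. Let $f\colon B'\to B$ be a ring homomorphism, not necessarily graded, such that $f$ and $f\otimes f$ preserve rational classes. It induces $\bar f\colon\bar B'\to\bar B$, and $\rho f=(f\otimes\bar f)\rho'$ by \eqref{coaction.eq}. The coactions are coassociative and $(z'\otimes1)\rho'\colon B'\to\bar B'$ is onto. So $\bar f$ respects coproducts, and defines a homomorphism $\cG\to\cG'$.
\end{rem}

\begin{thm}\label{equiv.thm}
Let $M,N\in\cC_F$ have no common indecomposable summand, and assume that they are not both zero. Then there is a connected flag variety whose function field $K$ is saturated, and such that $\omega_K(M)$ and $\omega_K(N)$ are non-isomorphic projective $\cG(K/F)$-modules.

In particular, two objects of $\cC_F$ are isomorphic if and only if their Tate traces over every saturated field $K$ are isomorphic $\cG(K/F)$-modules.
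\end{thm}

\begin{proof}
Let $P$ be indecomposable. Among the connected flag varieties $Z$ such that $P$ is $Z$-projective, choose $Z_P$ such that $\nu(K_P)$ is maximal, where $K_P=F(Z_P)$. Then $P_{K_P}$ is not $\bV^0_{K_P}$-projective. Otherwise, by Lemma \ref{trans.lem}, $P$ would be projective for a component of $\bV\times Z_P$ with pointless generic fibre, whose function field has a larger $\nu$. It follows that $\bV^0_{K_P}$ is $A$-anisotropic, so $K_P$ is saturated. By Proposition \ref{BB.prop}, it also follows that $\omega_{K_P}(P)\neq0$.

Among the indecomposable summands of $M\oplus N$, choose $P$ with $\nu(K_P)$ minimal, and put $K=K_P$. Let $P'$ be any of these summands with $\omega(P')\neq0$. Then $Z_{P'}$ is $A$-isotropic over $K$, so it has a $K$-point. By \eqref{nu.eq} and minimality, it is generic for $K$. So Proposition \ref{torsor.prop}(2) applies to $P'$.

Therefore $\omega(M)$ and $\omega(N)$ are projective, and all equivariant maps between them lift to $\cC_F$. If they were isomorphic, both would be non-zero, and we would find $f\colon M\to N$ and $g\colon N\to M$ with $\omega(gf)=\mathrm{id}$. But $M$ and $N$ have no common summand, so $gf$ lies in the radical of $\End(M)$ and is nilpotent. This is a contradiction. The last assertion follows by cancelling common summands.
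\end{proof}

\section{The case of simple groups}\label{simple.sec}

Throughout this section, $n\geq2$ and $K$ is saturated. The Frobenius filtration of an infinitesimal group scheme over $k$ has quotients which embed in the first Frobenius kernel. So the group is unipotent, or linearly reductive, as soon as this kernel is. In particular, if the Lie algebra is spanned by one element $y$, the group is unipotent when $y^{[p]}=0$ and linearly reductive otherwise.

\begin{prop}\label{simple.prop}
Assume that $G=R_{F_1/F}(H)$ with $H$ absolutely simple, and that $E\cap K=F$.
\begin{enumerate}
\item If $H$ has fewer than $m$ roots, or is of inner type $A$, then $\cG$ is unipotent.
\item Assume that $p$ is odd, or that $H$ is of type $G_2$, $F_4$ or ${}^1\!E_6$. If $p=3$ and $H$ is a group of type $E_6$ which splits over $F_1K$, assume also that its Tits algebras are trivial. Then $\cG$ is unipotent or linearly reductive.
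\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be the variety of parabolic subgroups having the type of a minimal parabolic subgroup of $G_K$. It is generic and geometrically connected, so $\cG$ is infinitesimal. By Lemma \ref{sat.lem}, $\Gal(E/F)$ is a $p$-group, and the dimension of $B=\omega(Z)$ is the order of the relative Weyl group $W$ of $G_K$.

\smallskip
\emph{Groups with few roots.} Suppose that $G$ has fewer than $m$ roots, so that $2\dim Z<m$. The degrees occurring in $B$ and $\bar B$ have representatives in $[0,\dim Z]$, and $\bar B^0=k$. The coaction $B\to B\otimes\bar B$ respects these integer degrees. So $\cG$ acts faithfully on $B$ by unitriangular matrices. This settles the case $n=\infty$, and we now assume $n<\infty$.

\smallskip
\emph{Reduction to $F_1=F$.} Write $\mathrm R$ for Weil restriction along $F_1/F$ or $F_1K/K$. Every class $a$ on a variety $Y$ over $F_1$ or $F_1K$ has the form $[V\to Y]$. Over a separable closure, $\mathrm N(a)=[\mathrm RV\to\mathrm RY]$ is the external product of the conjugates of $a$. So $\mathrm N\colon\bar A(Y)\to\bar A(\mathrm RY)$ is well defined and multiplicative, and
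\[
\deg\mathrm N(a)=\deg(a)^{[F_1:F]}=\deg(a).
\]
Thus $\mathrm R$ preserves $A$-isotropy. Since $\Gal(EK/K)$ is a $p$-group, it follows that $F_1K$ is saturated for $H$.

The complement of $\mathrm RV\sqcup\mathrm RV'$ in $\mathrm R(V\sqcup V')$ is a union of varieties defined over non-trivial extensions of $p$-power degree, so it is $A$-anisotropic. Write $Z=\mathrm RZ_1$. We get a ring homomorphism $\mathrm N\colon\bar A((Z_1)_{F_1K})\to B$ which preserves $\deg$. Hence $B_1=\omega_{F_1K}(Z_1)$ is a quotient of its image. As $\dim B_1=|W|=\dim B$, the map $\mathrm N$ induces an isomorphism $B_1\to B$. The same holds for $Z_1\times Z_1$, and $\mathrm N$ preserves external products and rational classes. By Remark \ref{funct.rem}, $\cG$ is a closed subgroup of the group $\cG(F_1K/F_1)$ attached to $H$. If the latter is unipotent, so is $\cG$. If it is linearly reductive, then $Z_1$ and $Z$ are $A$-isotropic, and $\cG$ is linearly reductive. So we may assume $G=H$.

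\smallskip
\emph{Inner type $A$.} Let $G=\mathrm{PGL}_1(C)$, with $C_K\simeq M_r(D)$ and $D$ a division algebra of degree $d$. Let $d_p$ be the $p$-part of $d$. The variety $\SB(d_p,C)_K$ has a point of degree prime to $p$, so $d=d_p$ by saturation. We may compute $\cG$ with the generic variety $\SB(d,C)$, which becomes $\mathbb P^{r-1}_D$ over $K$. Its Tate trace has dimension $r$, by Lemma \ref{sat.lem}(1). The class $c$ of a $D$-hyperplane is nilpotent of degree $d^2$, and $c^{r-1}$ is the class of a rational point. So the Tate trace is $k[c]/(c^r)$.

The Lie algebra of $\cG$ is therefore spanned by an element $y$ of degree $-d^2$. If $y^{[p]}\neq0$, then $p^n-1$ divides $(p-1)d^2$, which is impossible for $n\geq2$. This proves (1).

\smallskip
\emph{The other types.} For odd $p$, the group $G$ is inner or of type ${}^3\!D_4$. Inner groups of type $B$, $C$ or $D$ are split by an extension of $2$-power degree, so $Z$ is $A$-isotropic. There remain the inner exceptional types and ${}^3\!D_4$. It suffices to treat the cases where the order of $\cG$ may exceed $p$.

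Assume that $G_K$ is not split. By the tables of \cite{Tits}, $p^2$ divides $|W|$ in the following cases only:
\begin{itemize}
\item[-] $p=3$, type $E_7$ or $E_8$, with anisotropic kernel of inner type $3A_1$ or $D_4$ and relative root system $F_4$;
\item[-] $p=2$, type ${}^1\!E_6$, with anisotropic kernel of inner type $2A_2$.
\end{itemize}
In these cases $G_K$ is split by an extension of degree prime to $p$, which contradicts saturation. So $\cG$ has order at most $p$.

Assume that $G_K$ is split. Every line bundle on $Z_K$ has a power of exponent prime to $p$ which is defined over $F$; for $E_6$ and $p=3$, this is the hypothesis on Tits algebras. So $\mathfrak mB$ contains all first Chern classes of line bundles. The quotient of $\mathrm{CH}(Z_K)/p$ by these classes is $\mathrm{CH}(G^{sc}_K)/p$, where $G^{sc}$ is the simply connected cover. By the graded Nakayama lemma, lifts of a basis of this ring generate the corresponding quotient of $\Omega(Z_K)/p$ over $\mathbb L$. Hence they span $\bar B$. By Kac \cite{Kac}, the ring has dimension at most $p$ in our cases, except for $E_8$ and $p=3$.

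\smallskip
\emph{Type $E_8$ and $p=3$.} The ring is $k[x_4,x_{10}]/(x_4^3,x_{10}^3)$, with $x_i$ of codimension $i$, and the Steenrod operation $P^3$ sends $x_4$ to $x_{10}$ \cite{Kac,KM}. We use the same names for homogeneous lifts to $\Omega(Z_K)$. We may assume that they form a basis of the cotangent space of $\cG$. Let $y_4,y_{10}$ be the dual basis of the Lie algebra. Comparing degrees modulo $3^n-1$, we find
\[
[y_4,y_{10}]=0,\qquad y_{10}^{[3]}\in ky_4,\qquad y_4^{[3]}=0\ \text{ if }n\geq3,\qquad y_{10}^{[3]}=0\ \text{ if }n=2.
\]
So $\cG$ is unipotent once we show that $y_4^{[3]}=0$ for $n=2$ as well.

For $n=2$, the series $\gamma(t)=\Phi(t,t^3)=t+t^3+O(t^9)$ is an automorphism of $\Phi$. Specialize the variables of the total Landweber--Novikov operation $\sum_IS_Ib^I$ at the coefficients of $\gamma=\sum b_it^{i+1}$. This gives a ring endomorphism $\psi$ of $A$, which commutes with pull-backs and field extensions. By Remark \ref{funct.rem}, it induces an endomorphism of $\cG$.

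In the cotangent space, the coefficient of $x_{10}$ in an element of $\Omega^j(Z_K)$ comes from $\mathbb L^{j-10}$. It vanishes unless $j\leq10$ and $j\equiv10\bmod8$. So only the operations $S_I$ of degree $6$ contribute to the coefficient of $x_{10}$ in $\psi(x_4)$. Among them only the coefficient of $b_2^3$ survives the specialization, and it induces $P^3$ on Chow groups modulo $3$. Hence $d\psi(y_{10})=ay_4+by_{10}$ with $a\neq0$. Taking cubes gives $0=ay_4^{[3]}$, as required.
\end{proof}

For orthogonal groups at the prime $2$, we use the two lemmas below instead. In both, $p=2$ and $n<\infty$.

\begin{lem}\label{quad.lem}
Let $\varphi$ be a quadratic form over $F$ such that the adjoint group $\mathrm{PSO}(\varphi)$ is a direct factor of $G$. Let $Q$ be its quadric, and let $r$ be the dimension of the anisotropic part $\varphi_0$ of $\varphi_K$.
\begin{enumerate}
\item The quadric $Q_0$ of $\varphi_0$ is $A$-anisotropic, and $r\leq2^n$. If $r=2^n$, then $\cG$ acts trivially on $\omega(Q)$.
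\item There is a character $\lambda\colon\cG\to\mu_2$ of degree $0$ such that every composition factor of $\omega(Q)$ is, up to shift, trivial or equal to $\lambda$.
\item Let $L$ be the field of the generic splitting tower of $\varphi$ over which the anisotropic part has dimension $r$. After a purely transcendental extension of $K$, we have $L\subset K$, and the kernel of the action of $\cG$ on $\omega(Q)$ lies in $\cG(K/L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\dim\varphi=2w+r$. The quadric $Q_0$ is empty, or is a pointless component of the fixed locus of a maximal split torus on $Q_K$. So it is $A$-anisotropic, by Proposition \ref{BB.prop}. By the usual filtration of an isotropic quadric, $\omega(Q)$ is spanned by the classes $h^i$ and $l_i$ for $0\leq i<w$. Here $h$ is the hyperplane class, and the $l_i$ are the classes of a flag of linear subspaces, so that $hl_i=l_{i-1}$.

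Let $I\subset\omega(Q)$ be the span of all powers of $h$. It consists of rational classes. The push-forward to the ambient projective space sends $h^i$ to $h^{i+2^n}$. Therefore
\begin{equation}\label{I.eq}
\dim\varphi-2^n\leq\dim I\leq\dim\omega(Q)=\dim\varphi-r,
\end{equation}
which proves (1).

The quotient $\omega(Q)/I$ is a cyclic $k[h]$-module, and $\cG$ commutes with the nilpotent operator $h$. So all its composition factors are given by a single character $\lambda$. We put $\lambda=1$ if the quotient is zero. Since $\omega(Q)$ is self-dual up to shift, $\lambda^2=1$. This proves (2).

Let $F=L_0\subset L_1\subset\dots\subset L$ be the tower, with $L_{i+1}=L_i(Q_i)$. If $L_i\subset K$ and $L_i\neq L$, then $Q_i$ has a $K$-point. So $L_{i+1}$ embeds in a purely transcendental extension of $K$. A shift of $M(Q_i)$ is a summand of $M(Q_{L_i})$. Hence an element of $\cG(K/L_i)$ which acts trivially on $\omega(Q)$ acts trivially on $\omega(Q_i)$. By Lemma \ref{stab.lem}, it lies in $\cG(K/L_{i+1})$. This proves (3) by induction.
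\end{proof}

The next statement reflects the structure of the Morava--Rost motive \cite{SS}.

\begin{lem}\label{pfister.lem}
In Lemma \ref{quad.lem}, assume that $\varphi$ is an anisotropic $(n+1)$-fold Pfister form and that $Q$ is generic for $K$. Then $Q$ is $A$-isotropic and $\cG\simeq\mu_2$.
\end{lem}

\begin{proof}
We have $\dim B=2^{n+1}$, and $\dim R\geq2^n$ by \eqref{I.eq}. Moreover $\deg(h^{2^n-1})=1$. So $\cG$ is infinitesimal and linearly reductive, of order at most $2$.

Suppose that $\cG$ is trivial, so that the class $l_0$ of a point is rational. A subquadric $X\subset Q$ of dimension $m=2^n-1$ has a point over $F(Q)$. Lift its class to $X\times Q$ and apply this correspondence to $l_0$. We find that the class of a geometric point of $X$ lies in $\bar A^0(X)$. But $A(X)$ is spanned by the classes of resolutions of integral closed subschemes \cite{LM}. Those of degree $0$ modulo $m$ are $1$ and the classes of closed points. Closed points have even degree by Springer's theorem, so $\bar A^0(X)=k\cdot1$. The class of a point is non-zero and nilpotent, so this is a contradiction.
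\end{proof}

\section{Motivic isomorphisms and higher Tate traces}\label{main.sec}

We first show that projective modules remain distinct when an infinitesimal unipotent quotient is discarded.

\begin{lem}\label{res.lem}
Let $\cG=\cG^0\rtimes\Gamma$ be a graded finite group scheme, with $\cG^0$ infinitesimal, and $\Gamma$ constant, trivially graded and of order prime to $p$. Let $\cN\subset\cG^0$ be a graded subgroup, normal in $\cG$, such that $\cU=\cG^0/\cN$ is unipotent. Two projective $\cG$-modules $V$ and $V'$ which are isomorphic over $\cH=\cN\rtimes\Gamma$ are isomorphic.
\end{lem}

\begin{proof}
Induction from $\cH$ to $\cG$ gives $V\otimes k[\cG/\cH]\simeq V'\otimes k[\cG/\cH]$. The group $\cG^0$ acts trivially on the composition factors of $k[\cG/\cH]=k[\cU]$, and tensoring with a projective module splits every exact sequence. So $([V]-[V'])u=0$ in the Grothendieck group of graded projective modules, where $u$ is the class of $k[\cU]$ in the representation ring of $\Gamma\times\mu_m$. This Grothendieck group is torsion-free. It is thus enough to show that $u$ divides a non-zero integer, that is, that its Brauer character does not vanish.

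Let $s$ be a geometric point of $\Gamma\times\mu_m$. It acts semi-simply. As an $s$-module, $\bar k[\cU]$ is the tensor product of the coordinate rings of the quotients of the Frobenius filtration of $\cU$. Each of these is of the form $\bar k[t_1,\dots,t_d]/(t_1^p,\dots,t_d^p)$, with the $t_i$ eigenvectors of $s$. So the value of the character at $s$ is a product of numbers $1+\epsilon+\dots+\epsilon^{p-1}$, where $\epsilon$ is a complex root of unity of order prime to $p$. None of them is zero.
\end{proof}

Let $K_0(\cC_F)$ be the split Grothendieck ring of $\cC_F$. It is an algebra over $\mz[t]/(t^m-1)$, where $t$ is the class of $\un\{1\}$. The Tate trace over $L$ defines a linear form $\tr_L$ on it.

\begin{prop}\label{key.prop}
Assume that $G$ is admissible, and let $x\in K_0(\cC_F)$ be non-zero. There is an extension $L/F$ such that $\tr_L(xx^\vee)\neq0$, and such that $x_L\cdot[M(Y)]=0$ for every connected $L$-variety $Y$ with $M(Y)\in\cC_L$ which maps to $\bV^0_L$.
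\end{prop}

\begin{proof}
If $p=3$ and $2\leq n<\infty$, we first enlarge $G$. For each simple factor $R_{F_1/F}(H)$ of type $E_6$, we add the factor $R_{F_2/F}\mathrm{PGL}_1(C)$. Here $C$ is the Tits algebra of degree $27$ of $H$, and the quadratic \'etale $F_1$-algebra $F_2$ is its centre. This construction commutes with field extensions and does not change $E$.

Let $\nu'(L)$ be the number of $A$-isotropic components of $\bV_L$. Like $\nu$, it is bounded and increases with $L$. Choose $L$ with $x_L\neq0$ and with $\nu(L)+\nu'(L)$ maximal, and rename it $F$. We then have the following property.
\begin{itemize}
\item[$(*)$] Let $V$ be a component of $\bV$ and assume $x_L\neq0$. If $V_L$ has a rational point, so does $V$. If $V_L$ is $A$-isotropic, so is $V$.
\end{itemize}
If $Y$ maps to $\bV^0_F$, then $x_{F(Y)}=0$ by $(*)$. So $x\cdot[M(Y)]=0$ by Lemma \ref{spread.lem}(3). It remains to prove that $\tr_F(xx^\vee)\neq0$.

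Write $x=[M]-[N]$, where $M$ and $N$ have no common summand. Theorem \ref{equiv.thm} provides a saturated field $K$ such that $\bar x=[\omega(M)]-[\omega(N)]$ is a non-zero difference of projective modules over $\cG=\cG(K/F)$. Put $F'=E\cap K$. Let $\Theta$ be the type of a minimal parabolic subgroup of $G_K$, and let $Z$ be the corresponding variety over $F'$. It is generic for $K$.

We claim that $Z$ is $A$-isotropic. Granting this, Proposition \ref{torsor.prop}(3) shows that $\cG$ is linearly reductive. Write $\bar x=\sum a_T[T]$, where $T$ runs over the simple graded modules. By the same proposition, the constant coefficient of $\tr_F(xx^\vee)$ is $\sum a_T^2\dim\End_\cG(T)>0$. We prove the claim in three steps.

\smallskip
\emph{Step 1: the \'etale part.} The scheme $\Spec\omega(\Spec F')$ is the set of $F$-embeddings of $F'$ in $K$. It is a torsor under $\mathrm{Aut}(F'/F)$, whose action commutes with that of $\cG$. This gives a homomorphism $\cG\to\mathrm{Aut}(F'/F)$. Its kernel is $\cG(K/F')$ by Lemma \ref{stab.lem}. This kernel is infinitesimal, so it is the identity component $\cG^0$. Let $\Gamma$ be the image.

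By Artin's induction theorem for Brauer characters, the class of the trivial $k\Gamma$-module is a rational combination of classes $[k[\Gamma/\Delta]]$, with $\Delta$ cyclic of order prime to $p$. So $\bar x\cdot[k[\Gamma/\Delta]]\neq0$ for one such $\Delta$, and $\bar x$ has non-zero restriction to the preimage of $\Delta$. This preimage fixes the $K$-point of $\Spec(F'^{\Delta})$ given by the inclusion. By Lemma \ref{stab.lem} and $(*)$, we have $F'^{\Delta}=F$. Thus $F'/F$ is cyclic of degree prime to $p$, with group $\Gamma$. Since $k$ is perfect, $\cG=\cG^0\rtimes\Gamma$.

The equivariant map $\Spec\omega(Z)\to\Spec\omega(\Spec F')$ is onto, because $\cG$ is transitive on the target. So every component of $Z_K$ is $A$-isotropic, and has a rational point. These components are the varieties of types $\sigma\Theta$, for $\sigma\in\Gamma$. As $\Theta$ is the type of a minimal parabolic subgroup, $\sigma\Theta=\Theta$. Hence $Z=Y_{F'}$ for a projective homogeneous $F$-variety $Y$. Write $Y=\prod Y_j$ according to the simple factors $G_j$ of $G$. It suffices to show that each $Y_j$ is $A$-isotropic.

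If $n=1$, then $\Phi$ is isomorphic to the multiplicative law. So $A$ is isomorphic to $K_0/p$, with push-forwards modified by invertible Todd classes \cite{LM}. Since $\chi(Y_j,\mathcal O)=1$, the claim holds. We now assume $n\geq2$.

\smallskip
\emph{Step 2: the factors covered by Proposition \ref{simple.prop}.} Over $F'$, the variety $Y_j$ is a product of conjugate varieties $Y_{jl}$, one for each simple factor of $(G_j)_{F'}$. Let $\cG_{jl}$ be the group attached to such a factor and to $K/F'$. Then $\cG^0$ acts on $\omega(Y_j)$ through $\prod_l\cG_{jl}$.

Suppose that all the $\cG_{jl}$ are unipotent. Let $\cN$ be the kernel of the action of $\cG^0$ on $\omega(Y_j)$. Then $\cN\rtimes\Gamma$ fixes the unique $k$-point of the local scheme $\Spec\omega(Y_j)$. By Lemmas \ref{res.lem} and \ref{stab.lem}, we have $x_{F(Y_j)}\neq0$. So $Y_j$ has a rational point, by $(*)$.

This applies to the factors of type $A$ added at the beginning. So any of the corresponding Tits algebras over $F'$ which is split by $K$ is already split. The extra hypothesis of Proposition \ref{simple.prop}(2) therefore holds over $F'$. Consequently, for each factor covered by that proposition, either all the $\cG_{jl}$ are unipotent, or one of them is linearly reductive. In the second case one $Y_{jl}$ is $A$-isotropic, hence so are its conjugates, their product $(Y_j)_{F'}$, and $Y_j$.

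\smallskip
\emph{Step 3: quadratic forms.} There remains the case where $p=2$, $n<\infty$ and $G_j=\mathrm{PSO}(q)$. Let $r\leq2^n$ be the dimension of the anisotropic part of $q_K$. The variety $Y_j$ has a point over every field where the anisotropic part of $q$ has dimension at most $r$. If $r=2^n$, Lemma \ref{quad.lem} gives such a field $L$ with $\cG(K/L)=\cG$. Then $x_L\neq0$, and we conclude by $(*)$. So assume $r<2^n$.

Let $\tilde F=F(s_0,\dots,s_n)$ and $\tilde K=K(s_0,\dots,s_n)$, with the $s_i$ indeterminates. Let $\pi$ be the Pfister form $\langle\!\langle s_0,\dots,s_n\rangle\!\rangle$, and $\Pi$ its quadric. Put
\[
\varphi=q\perp-\pi,\qquad G'=G_{\tilde F}\times\mathrm{PSO}(\pi)\times\mathrm{PSO}(\varphi),\qquad K'=\tilde K(\Pi).
\]
The extensions $\tilde F(\Pi)/F$ and $K'/K$ are purely transcendental. Over $K'$, the form $\pi$ is hyperbolic, and $\varphi$ and $q$ have the same anisotropic part. Its quadric $Q_0$ is $A$-anisotropic. It has a point over the function field of any pointless projective homogeneous variety of $\mathrm{PSO}(\varphi)_{K'}$. By Lemma \ref{trans.lem}, these varieties are $A$-anisotropic. So $K'$ is saturated for $G'$. Let $\cG'=\cG'(K'/\tilde F)$ be the corresponding group.

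The variety $Z_{\tilde F}\times\Pi$ is generic, so $\cG'$ acts faithfully on $\omega(Z)\otimes\omega(\Pi)$. By Lemma \ref{pfister.lem}, it embeds in $\cG\times\mu_2$. Consider two of its subgroups.
\begin{itemize}
\item[-] The group $\cG'(K'/\tilde F(\Pi))$ acts trivially on $\omega(\Pi)$. It is computed from the generic variety $Z$ with the same algebras $R\subset B$ as $\cG$. So it is $\cG\times1$.
\item[-] The group $\cG'(K'/\tilde K)$ acts trivially on $\omega(Z)$. Over $\tilde K$, the form $\pi$ is anisotropic and $\Pi$ is generic. So it is $1\times\mu_2$, by Lemma \ref{pfister.lem}.
\end{itemize}
Hence $\cG'=\cG\times\mu_2$.

Let $Q$ be the quadric of $\varphi$, and let $\lambda\colon\cG'\to\mu_2$ be the character of Lemma \ref{quad.lem}. We show that $\lambda$ is non-trivial on $1\times\mu_2$. Otherwise this linearly reductive group acts trivially on $\omega(Q)$. By Lemma \ref{quad.lem}(3) over $\tilde K$, it then fixes all classes rational over an extension of $\tilde K$ where the anisotropic part of $\varphi$ has dimension $r$. Over that field, the anisotropic part of $\pi$ has dimension at most $2r<2^{n+1}$, so $\pi$ is hyperbolic. Then $\mu_2$ acts trivially on $\omega(\Pi)$, which is false.

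It follows that the projection $\ker\lambda\to\cG$ is an isomorphism. Let $\iota$ be its inverse. Through $\iota$, the group $\cG$ acts unipotently on $\omega(Q)$. As $\Gamma$ has odd order, the kernel of this action has the form $\cH=\cN\rtimes\Gamma$, with $\cG^0/\cN$ unipotent. Let $L/\tilde F$ be the field given by Lemma \ref{quad.lem}(3) for $\varphi$. Then $\iota(\cH)\subset\cG'(K'/L)$. By Lemma \ref{res.lem}, the $\cH$-modules $\omega(M)$ and $\omega(N)$ are not isomorphic. So $x_L\neq0$.

Over $L(\Pi)$, the form $q$ is Witt equivalent to $\varphi$, so $Y_j$ has a rational point. Since $\Pi$ is $A$-isotropic, so is $(Y_j)_L$, by Lemma \ref{trans.lem}. By $(*)$, the variety $Y_j$ is $A$-isotropic. This proves the claim.
\end{proof}

We can now prove the main result. It concerns ordinary motives, not only reduced ones. Theorem \ref{intro.thm} follows by applying it to the product of the two groups.

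\begin{thm}\label{main.thm}
Let $G$ be an admissible semi-simple group. Let $M$ and $N$ be finite sums of shifts of summands of $K(n)$-motives of projective $G$-homogeneous varieties. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $M$ and $N$ are isomorphic;
\item[(ii)] for $P=M^\vee$ and for $P=N^\vee$, the motives $M\otimes P$ and $N\otimes P$ have the same higher Tate trace.
\end{enumerate}
If $M$ and $N$ are sums of shifts of motives of projective $G$-homogeneous varieties, these assertions are also equivalent to:
\begin{enumerate}
\item[(iii)] $M$ and $N$ have the same higher Tate trace.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (iii). Assume $M\not\simeq N$. By Lemma \ref{reduced.lem}, the class $x=[M]-[N]$ is non-zero in $K_0(\cC_F)$. Let $L$ be given by Proposition \ref{key.prop}. As $\tr_L(xx^\vee)\neq0$, assertion (ii) fails.

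If $M$ and $N$ are sums of shifts of motives of varieties, so are their duals. Proposition \ref{BB.prop} then gives
\[
x_L^\vee=c+\sum_ic_i\,[M(Y_i)],\qquad c,c_i\in\mz[t]/(t^m-1),
\]
where each $Y_i$ maps to $\bV^0_L$. Hence $x_Lx_L^\vee=c\,x_L$, and $c\,\tr_L(x)=\tr_L(xx^\vee)\neq0$. So (iii) fails.
\end{proof}

For $n=\infty$, the hypothesis on simple factors in the next statement is automatic, and we recover \cite[Thm.~4.3]{DQ} for projective homogeneous varieties and their summands.

\begin{cor}\label{summands.cor}
Let $n\geq2$ and let $G$ be $p$-inner. Assume that for each simple factor $R_{F_1/F}(H)$, the group $H$ is of inner type $A$ or has fewer than $p^n-1$ roots. Then \textup{(i)} and \textup{(iii)} are equivalent for all $M$ and $N$ as in Theorem \ref{main.thm}.
\end{cor}

\begin{proof}
Take $E/F$ of $p$-power degree, and run the proof of Proposition \ref{key.prop} without enlarging $G$. Step 1 gives $F'=F$, and Step 2 shows that $Z$ has a rational point. So $\Spec F$ is generic for $K$, the group $\cG$ is trivial, and $\tr_F(x)=\bar x\neq0$.
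\end{proof}

\begin{rem}
For arbitrary summands, (iii) does not imply (i). For $p=7$, a cyclic cubic extension gives two non-isomorphic Artin motives of rank one with the same higher Tate trace \cite[\S3]{DKQ}. Up to shift, they are summands of the motive of the Weil restriction of $\mathbb P^1$. The example is valid at every height, since correspondences between finite \'etale schemes do not depend on $n$.
\end{rem}

\begin{rem}
When Step 3 is not needed, in particular when $p$ is odd or $n\in\{1,\infty\}$, finitely many fields suffice in (ii) and (iii). They are the function fields of the quasi-homogeneous varieties of $G$, enlarged as in Proposition \ref{key.prop}. Indeed, only the part of $(*)$ about rational points is then used. By Lemma \ref{spread.lem}(3), it holds if we maximize $\nu$ among the function fields of connected flag varieties over which $x$ is non-zero. Each connected flag variety is stably birational to a quasi-homogeneous one.
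\end{rem}

\end{document}
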